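\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\North}{\mathsf{N}}
\newcommand{\East}{\mathsf{E}}
\newcommand{\comp}{\mathbin{;}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Recursive program equivalence under commutativity]{Recursive program equivalence is decidable under commutativity hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that equivalence of deterministic recursive programs is decidable under any set of hypotheses stating that pairs of atomic programs commute. No restriction is placed on the recursion. The same holds for every set of length-preserving equations whose monoid embeds in a group with solvable word problem. This extends both S\'enizergues' theorem on deterministic pushdown automata, where there are no equations, and Zakharov's decidability theorem for linear recursion with commuting statements. When the atomic programs are nonzero translations of an integer lattice we obtain a dichotomy: equivalence is decidable if and only if the translations lie in an open half-space.
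\end{abstract}

\maketitle

\section{Introduction}
Two programs are seldom equivalent for reasons of control flow alone. A typical transformation reorders statements, and is correct because those statements are known to commute. So one wants to decide equivalence \emph{under hypotheses} such as $a\comp b=b\comp a$, where the atomic programs and tests are otherwise uninterpreted.

Program logics cope badly with such hypotheses. Goldblatt and Jackson \cite{GJ} proved that even strict deterministic propositional dynamic logic is $\Pi^1_1$-hard once it can assert that a program is equivalent to \texttt{skip}. They also indicated how to obtain this from assertions that two atomic programs commute. Nakamura \cite{Nak} has since shown that emptiness is undecidable for deterministic while programs with a test for returning to the starting state. For nondeterministic programs, plain equivalence under commutativity hypotheses is undecidable \cite{AH}.

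There remains the question behind these logics: can we decide the equivalence of two \emph{deterministic} programs under such hypotheses? For flowcharts we can, by work going back to Letichevsky (see \cite{PZ}). Recursion is much harder. With no hypotheses at all, inclusion is undecidable \cite{Fr73}, and equivalence amounts to the equivalence problem for deterministic pushdown automata \cite{Fr77}, which S\'enizergues \cite{Sen01} solved some thirty years after it was posed. With commuting statements, Zakharov \cite{Zak} decided equivalence for \emph{linear} recursion, where each branch of a procedure makes at most one call. We know of no earlier decision procedure for unrestricted recursion, even for two commuting atomic programs.

Here we give one, for arbitrary commutativity hypotheses. It applies to any equations that preserve a weighted length and present a submonoid of a group with solvable word problem (Theorem~\ref{thm1}). We also show that finite models give the same equivalences, and that neither the condition on lengths nor the embedding in a group can simply be omitted (Theorem~\ref{thm2}).

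The outline of the proof comes from the treatment of pushdown automata by S\'enizergues, Stirling \cite{Sti} and Jan\v{c}ar \cite{Jan10,Jan18}. In particular we follow Jan\v{c}ar in using first-order terms, balancing, elimination of variables, and a bound that certifies itself. Group coefficients appear in S\'enizergues' work on transducers \cite{Sen99}. In all of these works the two machines read the same input. Our programs see the same test results only while they are at the same state of the model, and they may separate and meet again. The main new observation (Term Fact~5) is that while they are apart, every step must bring both of them closer to termination. We can therefore do all balancing at moments when they coincide, which keeps the group elements in the proof under control.

\section{Program constructions}
Fix a finite set $A$ of atomic programs and a nonempty finite set of atomic propositions. Let $\Lambda$ be the set of truth assignments to the propositions; we call its members \emph{colours}. A \emph{model} is a set of states, with a partial function for each $a\in A$ and a colour for each state. As in \cite{GJ}, the proposition $P\bowtie Q$ holds at a state if the programs $P$ and $Q$, started there, either halt at the same state or both fail to halt.

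A \emph{recursive program} is built from atomic programs, \texttt{skip} and procedure names by composition, \texttt{if-then-else} and \texttt{while-do}, with Boolean tests. Each procedure name has a body of the same kind. We use a more general notion, which also covers finite-valued variables, parameters and return values. A \emph{pushdown program} has finitely many control states and stack symbols, and an initial configuration. From the control state, the top stack symbol and the current colour, it determines a new control state, a word to replace the top symbol, and at most one atomic program to execute. It halts when its stack is empty. A recursive program becomes a pushdown program by keeping its pending subprograms on the stack.

Let $\Sigma$ be a set of equations $u=v$ between words over $A$. A \emph{model of $\Sigma$} is one in which each corresponding $u\bowtie v$ holds everywhere. Programs $P$ and $Q$ are \emph{$\Sigma$-equivalent} if $P\bowtie Q$ holds everywhere in every model of $\Sigma$.

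Let $M$ be the monoid $\langle A\mid\Sigma\rangle$. With right multiplication and any assignment of colours, $M$ is a model of $\Sigma$. Moreover, $P$ and $Q$ are $\Sigma$-equivalent if and only if $P\bowtie Q$ holds at $1\in M$ under every assignment of colours. To see the nontrivial direction, make a given model of $\Sigma$ total by adding a sink. Then $M$ acts on it. Given a state $s$, give $p\in M$ the colour of $sp$. The map $p\mapsto sp$ carries computations from $1$ to computations from $s$.

We call $\Sigma$ \emph{graded} if there is a homomorphism $\deg\colon M\to(\omega,+)$ that is positive on $A$. Length-preserving equations are graded.

An example shows why we cannot just regard programs as transducers from sequences of colours to $M$. Let $\North$ and $\East$ commute, and let $\alpha?$ be the program that does nothing if $\alpha$ holds and diverges otherwise. Then $\North\comp\alpha?\comp\East$ and $\East\comp\alpha?\comp\North$ agree as transducers. They are not equivalent, because they test $\alpha$ at different states. On the other hand, the location of a test is immaterial when its two outcomes lead to equivalent continuations, and that condition is another instance of the problem to be decided.

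\section{Terms}
Let $G$ be a finitely generated group with solvable word problem. Fix a finite set of \emph{nonterminals}, all of the same arity $m\geq1$, and a supply of variables.

Consider finite graphs in which each node is marked either by a variable, and has no outgoing edges, or by a nonterminal, and has $m$ ordered outgoing edges labelled by elements of $G$. Cycles are allowed. A \emph{term} is a node of such a graph together with an element $g\in G$, its \emph{position}. Terms with the same position and the same unfolding are identified. So a term is either an \emph{exit} $g\cdot x$, or has the form $g\cdot X(T_1,\dots,T_m)$, where the \emph{argument} $T_i$ is given by the target and label of the $i$th edge. A term is \emph{finite} if its unfolding is. We write $hT$ for $T$ with its position multiplied on the left by $h$. Substitution is determined by $(g\cdot x)\sigma=g\,\sigma(x)$. We abbreviate $1\cdot X(1\cdot x_1,\dots,1\cdot x_m)$ to $X(\bar x)$.

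The \emph{size} $|T|$ is the least $q$ such that $T$ has a graph with at most $q$ nodes in which all edge labels, and the position, have word length at most $q$. Up to renaming variables, there are finitely many pairs of terms of any given size. Also
\[
|E[D_1/x_1,\dots,D_j/x_j]|\leq|E|+|D_1|+\dots+|D_j|.
\]

A \emph{grammar} assigns to each nonterminal $X$ and colour $\lambda$ a finite term $R_{X,\lambda}$ in the variables $x_1,\dots,x_m$. The \emph{$\lambda$-successor} of $T=g\cdot X(T_1,\dots,T_m)$ is
\[
T^\lambda=g\,R_{X,\lambda}[T_1/x_1,\dots,T_m/x_m].
\]
Exits have no successors. For $w\in\Lambda^*$ we define $T^w$ by iteration, when this is possible. If $T^w$ is defined, then $(gT)^w=gT^w$ and $(T\sigma)^w=T^w\sigma$. Put $r=2+\max|R_{X,\lambda}|$. Taking a successor multiplies the size by at most $r$, and likewise the number of nodes.

A variable $x$ is \emph{reachable} from $T$ if some $T^w$ is an exit $g\cdot x$. The \emph{norm} $\norm{T}$ is the least length of a word $w$ for which $T^w$ is an exit, or $\infty$ if there is none. We assume there is a nonterminal $\Omega$ with $R_{\Omega,\lambda}=\Omega(\bar x)$ for all $\lambda$. The term $\bot=1\cdot\Omega(\bot,\dots,\bot)$ has size $1$ and no variables.

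A \emph{colouring} is a function $I\colon\omega\times G\to\Lambda$. The run of $T$ under $I$ starts with $T$ at time $0$. If the term at time $t$ is an exit $g\cdot x$, the run stops with \emph{result} $(t,g,x)$. Otherwise it passes to the $I(t,g)$-successor, where $g$ is the current position. The \emph{level} $\ell(T,U)$ is the least $t$ such that, under some colouring, one of $T$ and $U$ has a result $(t,g,x)$ that the other does not have. It is $\infty$ if there is no such $t$.

Colourings that depend only on time can supply any sequence of colours, so $\norm{T}=\ell(T,\bot)$. A \emph{joint step} leads from a pair $(T,U)$ of non-exits to $(T^\lambda,U^\mu)$, where we require $\lambda=\mu$ if $T$ and $U$ have the same position. A pair is \emph{close} if
\[
\min(\norm{T},\norm{U})<\ell(T,U)<\infty.
\]
Finally, choose $d_0\geq 1$ so that every variable reachable from any $X(\bar x)$ is reachable by a word of length less than $d_0$. The words leading from $X(\bar x)$ to a given variable form a context-free language, so we can compute $d_0$.

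We need six facts about terms.
\begin{itemize}
\item {\bf Term Fact 1.} We have $\ell(gT,gU)=\ell(T,U)=\ell(U,T)$ and
\[
\ell(T,V)\geq\min(\ell(T,U),\ell(U,V)).
\]
Hence $\ell(T,T')>\ell(T,U)$ implies $\ell(T',U)=\ell(T,U)$. Also $\ell(T,U)\geq\min(\norm{T},\norm{U})$, and if this inequality is strict then $\norm{T}=\norm{U}$.

\item {\bf Term Fact 2.} If $T$ or $U$ is an exit, then $\ell(T,U)$ is $\infty$ when $T=U$ and $0$ otherwise. If neither is an exit, then $\ell(T,U)$ is one more than the least level of a pair reached by a joint step.

\item {\bf Term Fact 3.} We have $\ell(E\sigma,F\sigma)\geq\ell(E,F)$. If $\ell(\sigma(x),\tau(x))\geq q$ for all $x$ reachable from $E$, then $\ell(E\sigma,E\tau)\geq q$. If in addition $E$ is not an exit, then $\ell(E\sigma,E\tau)\geq q+1$.

\item {\bf Term Fact 4.} If $g\neq1$ then $\ell(T,gT)=\norm{T}$. For fixed $T$ and $U$, the level $\ell(gT,hU)$ takes at most two values as $g$ and $h$ vary.

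\item {\bf Term Fact 5.} If $(T,U)$ is close and the positions of $T$ and $U$ differ, then $\norm{T^\lambda}=\norm{T}-1$ for \emph{every} colour $\lambda$, and likewise for $U$.

\item {\bf Term Fact 6.} A shortest word leading from $g\cdot X(T_1,\dots,T_m)$ to a given variable has a prefix $u$ of length less than $d_0$ with $X(\bar x)^u$ an exit. A variable reachable from a term with $q$ nodes is reachable by a word of length less than $qd_0$.
\end{itemize}

For Fact 1, the condition $\ell(T,U)\geq q$ says that $T$ and $U$ have the same results before time $q$ under every colouring. This is an equivalence relation, and it is invariant under $G$ because colourings can be translated. The statements about norms follow by comparison with $\bot$.

For Fact 2, the values $I(0,\cdot)$ produce exactly the joint steps, and the later values of $I$ can be chosen independently of them. Thus a joint step lowers the level by at most one. When $0<\ell(T,U)<\infty$, neither term is an exit and some joint step lowers the level by exactly one; we call such a step \emph{optimal}. Fact 2 and the word problem for $G$ also let us decide, for any integer $q$, whether $\ell(T,U)\geq q$.

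For Fact 3, the run of $E\sigma$ follows that of $E$ until the latter has a result $(t,g,x)$, and then continues from $g\,\sigma(x)$. Under a given colouring, either $E$ and $F$ have the same result before time $\ell(E,F)$, or neither has a result before that time. This gives the first claim. For the others, the runs of $E\sigma$ and $E\tau$ have the same results before time $t+q$, and $t\geq1$ unless $E$ is an exit.

For Fact 4, run $T$ and $gT$ under a colouring that depends only on time and takes $T$ to an exit as fast as possible. Both stop at time $\norm{T}$, at different positions. (If $\norm{T}=\infty$, neither ever stops.) For the second claim we may take $h=1$. Let $\nu=\min(\norm{T},\norm{U})$. If $\ell(gT,U)$ and $\ell(g'T,U)$ both exceed $\nu$, then $\norm{T}=\nu<\ell(gT,g'T)$, so $g=g'$. Hence the level is $\nu$ for all but at most one $g$.

For Fact 5, let $\nu=\norm{T}=\norm{U}$ and choose $\mu$ with $\norm{U^\mu}=\nu-1$. As the positions differ, $(T^\lambda,U^\mu)$ is reached by a joint step for every $\lambda$. Its level therefore exceeds $\nu-1$, and Fact 1 gives $\norm{T^\lambda}=\nu-1$.

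For Fact 6, a word leading to an exit has a prefix taking $X(\bar x)$ to some $h\cdot x_i$. This prefix can be replaced by a shortest word reaching $x_i$, since that alters only positions. A shortest word thus passes from node to node of the graph, takes fewer than $d_0$ steps each time, and never repeats a node.

We now reduce $\Sigma$-equivalence to a question about levels. Suppose that $\Sigma$ is graded and $M\subseteq G$. Take the disjoint union of two pushdown programs, and put a new bottom symbol beneath each initial stack. We simulate them by a machine that keeps a position in $G$, initially $1$. Its moves are \emph{ticks}, which take one unit of time, and \emph{silent pops}, which take none. For each original control state $q$ it has states $(q,\lambda)$ for $\lambda\in\Lambda$, and $(q,j)$ for $0\leq j\leq 2\max_{a\in A}\deg(a)$. It has one further state \textsf{halt}. It starts in $(q,0)$, where $q$ is the original initial state.
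\begin{itemize}
\item In state $(q,0)$ it ticks, reads the current colour $\lambda$, and enters $(q,\lambda)$. In state $(q,j)$ with $j>0$ it ticks and enters $(q,j-1)$.
\item In state $(q,\lambda)$ with an original symbol $Z$ on top, consider the program started in $q$, with stack $Z$ alone, at a state of colour $\lambda$. If it empties the stack without executing an atomic program, ending in $q'$, the machine silently pops $Z$ and enters $(q',\lambda)$. If it executes a first atomic program $a$, and is left in $q'$ with stack $\beta$, the machine ticks, replaces $Z$ by $\beta$, multiplies its position on the right by $a$, and enters $(q',2\deg(a)-2)$.
\item In state $(q,\lambda)$ with the bottom symbol on top, it ticks, pops, and enters \textsf{halt}.
\item In every other case it ticks and changes nothing.
\end{itemize}
The cases can be distinguished effectively, by reachability for pushdown automata.

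Let $p_1,\dots,p_m$ be the states of this machine. Define $T(p_i,\varepsilon)=1\cdot x_i$. Put $T(p,Z\gamma)=T(p',\gamma)$ if $(p,Z)$ silently pops to $p'$, and otherwise
\[
T(p,Z\gamma)=1\cdot X_{p,Z}(T(p_1,\gamma),\dots,T(p_m,\gamma)).
\]
If the tick from $(p,Z)$ under colour $\lambda$ enters $p'$, writes $\beta$ and multiplies the position by $g$, let the rule for $X_{p,Z}$ and $\lambda$ be $gT(p',\beta)$. By induction on $\beta$, the term $T(p,\beta\gamma)$ results from $T(p,\beta)$ by substituting $T(p_i,\gamma)$ for each $x_i$. Hence successors correspond to ticks, and silent pops leave the term unchanged.

When the simulated program is at $g\in M$, the machine reads a colour at time $2\deg(g)$. It ignores colours at all other ticks. So under $I$ it simulates the program in $M$ with the colours $g\mapsto I(2\deg(g),g)$, and every assignment of colours arises in this way. If the program halts at $g$, the result is $(2\deg(g)+2,g,x_i)$, where $p_i=\textsf{halt}$. Otherwise there is no result. Thus \emph{the two programs are $\Sigma$-equivalent if and only if their initial terms have level $\infty$.}

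\section{Main argument}
Fix a grammar. We will bound a finite level $L$ in terms of the levels below $L$ of certain other pairs. The essential point is that the sizes of those other pairs do not depend on the size of the pair we start from.

{\bf Step 0.} Constants. Put
\begin{gather*}
d=d_0+d_0(m+1)r^{d_0},\qquad z=(m+1)r^d,\qquad \kappa=zd+3d,\\
b=(2m+1)zr^\kappa,\qquad n=m|\Lambda|^{d+1}.
\end{gather*}
These depend only on the grammar. Say that $T'$ is \emph{$j$-derivable} from $T$ if it is obtained from $T$ by a sequence of changes of position, passages to an argument and passages to a successor, with at most $j$ of the last kind.

{\bf Step 1.} Balancing. Let $P_t,\dots,P_{t+d}$ be pairs joined by optimal steps, all close except perhaps the last. Let the left term of $P_t$ be $g\cdot X(T_1,\dots,T_m)$, and let $w\in\Lambda^d$ list the colours used on the left. The left side \emph{stalls} at $t$ if $X(\bar x)^w$ is defined. Otherwise it \emph{sinks}: fewer than $d$ steps later it has become some $T_i$, with a change of position. The same definitions, and the construction below, apply to the right side.

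Suppose the left side stalls at $t$. Then there is $j<d_0$ such that the two terms of $P_{t+j}$ have the same position. For otherwise, by Fact 5, the first $d_0$ letters of $w$ each lower the norm by one. They then begin a shortest word leading to an exit, and Fact 6 contradicts the stall.

Fix such a $j$, and call the right term $W$ of $P_{t+j}$ the \emph{pivot}. Let $u$ be the prefix of $w$ of length $j$, and put $E'=gX(\bar x)^u$ and $E=gX(\bar x)^w$. Note that $E'$ and $W$ have the same position, and that $E$ is finite with at most $z$ nodes. For some word $w_0$ of length $d-j$,
\[
P_{t+j}=(E'[T_i/x_i]_i,\ W),\qquad P_{t+d}=(E[T_i/x_i]_i,\ W^{w_0}).
\]

Suppose $x_i$ is reachable from $E'$. As $E'$ has at most $(m+1)r^{d_0}$ nodes, Fact 6 gives a word $w_i$ of length less than $d-d_0$ with $(E')^{w_i}=g_i\cdot x_i$. Apply $w_i$ to both terms of $P_{t+j}$. Before each of these steps the level is positive and the left term is not an exit, so the right term is not an exit either. They are therefore joint steps, and
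\[
\ell(T_i,\ g_i^{-1}W^{w_i})=\ell(g_iT_i,\ W^{w_i})\geq\ell(P_{t+j})-|w_i|>\ell(P_{t+d}).
\]
If $x_i$ is not reachable from $E'$, let $w_i$ be empty and let $g_i$ be the position of $W$. Define the \emph{balanced pair}
\begin{equation}\label{bal}
\bigl(E[g_i^{-1}W^{w_i}/x_i]_i,\ W^{w_0}\bigr).
\end{equation}
Every variable reachable from $E$ is reachable from $E'$. So by Facts 3 and 1, the balanced pair has the same level as $P_{t+d}$.

{\bf Step 2.} Descending through the levels. Let $T$ and $U$ have size at most $s$, with $\ell(T,U)=L<\infty$. We proceed in \emph{phases}, the first beginning with $(T,U)$.

From the pair $P_0$ that begins a phase, take optimal steps $P_0,P_1,\dots,P_e$, stopping at the first pair that is not close. Put $t_0=0$ in the first phase and $t_0=zd$ in later ones. Look for the least time $t_1\leq e-d$ at which a side stalls, with one restriction: before time $t_0$, consider only the side that was balanced in the previous phase. If there is such a time, balance the stalling side and begin the next phase with the balanced pair. If there is none, this phase is the last, and we put $t_1=e-d$.

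In either case the phase uses the pairs $P_0,\dots,P_{t_1+d}$ and lowers the level by $t_1+d$. There is a finite number $N$ of balancings, and the balanced pairs have strictly decreasing levels below $L$. We make three observations.

(a) \emph{If $t_0\leq t\leq t_1$, then each term of $P_t$ has the form $gV^w$, where $V$ is a subterm of the corresponding term of $P_{t_0}$ and $|w|<d$.} Neither side stalls at any time from $t_0$ to $t_1-1$. So, starting at $t_0$, each side repeatedly sinks to an argument, taking fewer than $d$ steps each time. Let $V$ be the last subterm so reached by time $t$.

(b) \emph{The first pivot is $\kappa$-derivable from $T$ or $U$, and each later pivot is $\kappa$-derivable from the previous one.} The first claim follows from (a). Now let a phase begin with \eqref{bal} and end in a balancing. If $t_1<t_0$, the left side is balanced again, so the new pivot is obtained from $W$ by at most $d+t_1+d_0$ successors.

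If $t_1\geq t_0$, the left side does not stall before time $zd$. Each branch of $E$ has fewer than $z$ edges, so by then the left side has sunk to some $W^{w_i}$, up to position. Both terms of $P_{t_0}$ are therefore $(d+zd)$-derivable from $W$. By (a), the new pivot is $(d+d_0)$-derivable from one of them.

(c) \emph{With $S=sb^{N+1}$, we have}
\begin{equation}\label{length}
L\leq(N+1)\bigl(\kappa+2S^2|\Lambda|^{2d}\bigr)+Sd_0.
\end{equation}
Suppose the terms beginning a phase have at most $q$ nodes. By (a), every term used in the phase is $\kappa$-derivable from one of them, and so has at most $r^\kappa q$ nodes. The terms of \eqref{bal} have at most $z+mr^{d+\kappa}q\leq bq$ nodes. Hence every term used in any phase has at most $S$ nodes.

By (a), up to position, each side takes at most $S|\Lambda|^d$ values between times $t_0$ and $t_1$. The levels at these times are distinct, so Fact 4 gives $t_1-t_0\leq2S^2|\Lambda|^{2d}$. This bounds the amount $t_1+d$ by which the phase lowers the level. The final pair is not close, so its level is the smaller of its two norms, which is at most $Sd_0$ by Fact 6. This proves \eqref{length}.

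It remains to bound $N$.

{\bf Step 3.} Finding a common substitution. Let $\Gamma$ be a graph with at most $2s$ nodes presenting both $T$ and $U$. For each nonterminal node $v$ of $\Gamma$, let $\tau_v$ send $x_i$ to the $i$th argument of $v$.

Join the derivations from (b) into a single derivation through all the pivots. No term in it is an exit, since pivots are not exits. We write each of its terms as $gH\tau_v$, where $H$ is a non-exit with position $1$ and variables among $x_1,\dots,x_m$. Initially $H$ has the form $X(\bar x)$. Each operation of the derivation is applied to $gH$. If this produces an exit, then the current term is a node $v'$ of $\Gamma$ with some position. In that case we \emph{restart}, replacing $v$ by $v'$ and $H$ by $X'(\bar x)$, where $X'$ marks $v'$. Call the current $v$ at a pivot its \emph{base}.

Fix $v$, and let $W=gH\tau_v$ be the $k$th pivot with base $v$. All pivots since the last restart (or since the beginning) have base $v$. So at most $\kappa k$ successors have been taken since then, and
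\[
|H|\leq(m+1)r^{\kappa k}.
\]
Multiplying both terms of a pair by $g^{-1}$ preserves its level, so we may assume $g=1$. \emph{Since $E'$ has the same position as $W$}, it too now has position $1$. Hence in \eqref{bal} the term $E$ has size at most $z$, and each $g_i$ has length at most $z$.

Introduce variables $y_{i,w}$ for $1\leq i\leq m$ and $|w|\leq d$. There are at most $n$ of them. Let $\sigma_v$ send $y_{i,w}$ to $\tau_v(x_i)^w$, or to $\bot$ if that is undefined. If $|w|\leq d$ and $W^w$ is defined, then $W^w=H_w\sigma_v$ for a term $H_w$ in the new variables, of size at most $r^d|H|\leq zr^{\kappa k}$. Indeed, if $H^w$ is defined, rename each $x_i$ in it to $y_{i,\varepsilon}$. Otherwise $w=w'w''$ with $H^{w'}=h\cdot x_i$, and we take $H_w=h\cdot y_{i,w''}$.

The pair \eqref{bal} is thus $(E_k\sigma_v,F_k\sigma_v)$, where $E_k=E[g_i^{-1}H_{w_i}/x_i]_i$ and $F_k=H_{w_0}$. Both terms have size at most
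\[
z+m(z+zr^{\kappa k})\leq b^k.
\]
The substitution $\sigma_v$ does not depend on $k$.

{\bf Step 4.} Eliminating variables. Let $\mathcal L(q)$ be the set of finite levels of pairs of terms of size at most $q$. This set is finite, and membership in it is decidable. Put
\[
c_L(q)=\max\bigl(\{0\}\cup\{l\in\mathcal L(q)\mid l<L\}\bigr).
\]
Define $b_0=b$, and then
\begin{equation}\label{rec}
c_i=c_L(b_i),\qquad b_{i+1}=b_i^{\,c_i+2}+4b_ir^{c_i}.
\end{equation}
We claim the following for $0\leq i\leq n$. \emph{Let $(E_k,F_k)$, for $1\leq k\leq K$, be pairs of terms of size at most $b_i^k$, containing at most $n-i$ variables in all. If, for some $\sigma$, the levels $l_k=\ell(E_k\sigma,F_k\sigma)$ satisfy $L>l_1>\dots>l_K$, then $K\leq\sum_{j=i}^n(c_j+1)$.}

We use downward induction on $i$. Let $l=\ell(E_1,F_1)$. By Fact 3, $l\leq l_1<L$, so $l\leq c_i$. If $l=l_1$, then $K\leq c_i+1$ and we are done. This is always the case when $i=n$, as there are then no variables.

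Suppose $l<l_1$. After $l$ optimal steps from $(E_1,F_1)$, one term is an exit $g\cdot x$ and the other is a different term $D'$. The same joint steps are available from $(E_1\sigma,F_1\sigma)$, since substitution does not change the position of a non-exit. So $D=g^{-1}D'$ has size at most $2b_ir^{c_i}$, differs from $1\cdot x$, and satisfies
\begin{equation}\label{elim}
\ell(\sigma(x),D\sigma)\geq l_1-l.
\end{equation}
We now remove $x$ from $D$, preserving \eqref{elim} and at most doubling the size. There are three cases.
\begin{itemize}
\item If $D$ is an exit at another variable, there is nothing to do.
\item If $D=h\cdot x$, then $h\neq1$. By Fact 4 the left side of \eqref{elim} is $\norm{\sigma(x)}$, so we may replace $D$ by $\bot$.
\item If $D$ is not an exit, redirect each edge entering an $x$-node to the root of $D$, multiplying its label on the right by the position of $D$. The resulting term satisfies $D^*=D[D^*/x]$. Let $q=\ell(\sigma(x),D^*\sigma)$. Fact 3 gives $\ell(D\sigma,D^*\sigma)\geq q+1$. Hence $q\geq\min(l_1-l,q+1)$, so $q\geq l_1-l$, and we replace $D$ by $D^*$.
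\end{itemize}
For $k\geq c_i+2$ we have $l_k<l_1-l$. By \eqref{elim} and Facts 3 and 1, substituting $D$ for $x$ in $E_k$ and $F_k$ therefore leaves $l_k$ unchanged. Make this substitution and discard the first $c_i+1$ pairs. The variable $x$ has gone, no new variable has appeared, and the $k$th remaining pair has terms of size at most
\[
b_i^{\,k+c_i+1}+4b_ir^{c_i}\leq b_{i+1}^k.
\]
The induction hypothesis now proves the claim.

Applying the claim with $i=0$ to each of the at most $2s$ bases in Step 3, we obtain
\begin{equation}\label{count}
N\leq2s\sum_{j=0}^n(c_j+1).
\end{equation}

\begin{thm}\label{thm1}
Let $\Sigma$ be a graded set of equations whose monoid embeds in a group with solvable word problem. Then $\Sigma$-equivalence of pushdown programs, and hence of recursive programs, is decidable. The procedure is uniform in the degrees of the atomic programs and an algorithm for the word problem of the group that they generate.
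\end{thm}
\begin{proof}
By Section 3, it suffices to decide whether given terms $T$ and $U$, of size at most $s_0$ say, have level $\infty$.

For $e=1,2,\dots$ do the following. Compute $b_0,\dots,b_n$ and $c_0,\dots,c_n$ from \eqref{rec}, with $e$ in place of $L$. This is possible because only levels below $e$ are involved. Let $s=\max(s_0,b_n)$. Let $B$ be the right side of \eqref{length} when $N$ is replaced by the right side of \eqref{count}. Stop if $\mathcal L(s)$ has no member $l$ with $e\leq l\leq B$.

This search stops. Let $s^*$ be the value of $s$ obtained when $c_L(q)$ in \eqref{rec} is replaced by $\max(\{0\}\cup\mathcal L(q))$. Once $e$ exceeds every member of the finite set $\mathcal L(s^*)$, the search computes $s=s^*$ and the stopping condition holds.

Suppose it stops at $e$. We claim that every member of $\mathcal L(s)$ is less than $e$. If not, let $L$ be the least member with $L\geq e$. For $q\leq s$, the members of $\mathcal L(q)$ below $L$ are exactly those below $e$. As $b_0\leq\dots\leq b_n\leq s$, the recursion \eqref{rec} gives the same numbers for $L$ as for $e$. Apply Steps 2--4 to a pair of size at most $s$ and level $L$. They give $L\leq B$, contrary to the stopping condition.

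So $\ell(T,U)=\infty$ if and only if $\ell(T,U)\geq e$, and the latter is decidable by Fact~2.
\end{proof}

\begin{cor}
Given two recursive programs and a set $\Sigma$ of equations $ab=ba$ with $a,b\in A$, it is decidable whether the programs are $\Sigma$-equivalent.
\end{cor}
\begin{proof}
Two words are equal in $M$ if and only if they have the same projection onto each single letter and onto each pair of letters not assumed to commute (see \cite{DR}). So $M$ embeds effectively in a finite direct product of free groups.
\end{proof}

Theorem~\ref{thm1} also applies to the braid relations, by Garside \cite{Gar}. It applies to any single equation between words of equal length with different first letters and different last letters: the monoid embeds in the corresponding one-relator group by Adian \cite{Adi}, and that group has solvable word problem by Magnus \cite{Mag}.

In the logics of \cite{GJ}, validity over finite models is not recursively enumerable. For equivalence, the restriction to finite models changes nothing.

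\begin{cor}
Under the assumptions of Theorem~\ref{thm1}, two programs are $\Sigma$-equivalent if and only if they are equivalent in all finite models of $\Sigma$. In particular the latter is decidable.
\end{cor}
\begin{proof}
Suppose that, from $1\in M$ and under some assignment of colours, one program halts at $p$ and the other does not. Delete all states of degree greater than $\deg(p)$. What remains is a finite model of $\Sigma$, because the two sides of an equation have the same degree. In it, the first program still halts at $p$ and the second still does not.
\end{proof}

\begin{thm}\label{thm2}
\begin{enumerate}
\item If $M$ has an invertible element of infinite order, then $\Sigma$-equivalence of pushdown programs is undecidable.
\item There is a finite set $\Sigma$ of length-preserving equations for which $\Sigma$-equivalence is undecidable even for while programs.
\end{enumerate}
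\end{thm}
\begin{proof}
Both arguments use standard encodings.

(1) Let the words $u$ and $u'$ represent such an element and its inverse. The states $u^i$ are distinct, and we treat them as cells of a tape whose colours encode letters and two end markers. Given two deterministic pushdown automata, construct the following program. It checks that it is on a left marker, and then moves by $u$, feeding letters to the first automaton until it meets a right marker. If the word is accepted, it moves by $u'$ back to the left marker and does the same with the second automaton. It halts if both accept, and diverges in every other case, including when it meets a misplaced marker. This program is equivalent to the program that always diverges if and only if the two languages are disjoint. That is undecidable \cite{GG}.

(2) Fix a deterministic Turing machine with undecidable halting problem. We arrange that it starts at the right end of its input, never moves right of that cell, and visits infinitely many cells whenever it fails to halt. Write the state immediately to the right of the scanned letter. The instructions become length-preserving rules $cq\to q'c'$ and $cqf\to c'fq'$. Take new letters $\#$ and $0$, and add a rule $\#q\to00$ for each state $q$. Let $\Sigma$ consist of these rules, read as equations, together with $0c=00=c0$ for every letter $c$ of the whole alphabet.

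Let $\square$ be the blank and $q_0$ the initial state. For an input $x$, put $w_j=\#\square^jxq_0$. If the machine reaches $\#$ from $w_j$, then $w_j$ equals a power of $0$ in $M$. Conversely, take a shortest chain of applications of $\Sigma$ from $w_j$ to a word containing $0$. Every word but the last has exactly one state symbol, so at most one rule applies to it. The last application is $\#q\to00$. Working backwards along the chain, each word can be rewritten by forward rules to one containing $0$. So the machine reaches $\#$.

It follows that
\[
\#\comp(\texttt{while }\alpha\texttt{ do }\square)\comp xq_0
\qquad\text{and}\qquad
\#\comp(\texttt{while }\alpha\texttt{ do }\square)\comp 0^{|x|+1}
\]
are $\Sigma$-equivalent if and only if the machine reaches $\#$ from every $w_j$. This happens if and only if it does not halt on $x$.
\end{proof}

The grids in \cite{GJ} are built from steps in the four compass directions. For programs whose steps are translations, the two theorems locate the boundary exactly.

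\begin{cor}
Let $A$ be a finite set of nonzero vectors in $\mathbb Z^k$, and let $\Sigma$ equate words with the same sum. Then $\Sigma$-equivalence of pushdown programs is decidable if and only if $A$ lies in an open half-space bounded by a hyperplane through the origin.
\end{cor}
\begin{proof}
If $A$ lies in such a half-space, some integer linear functional is positive on $A$, and Theorem~\ref{thm1} applies. Otherwise, by Gordan's theorem of the alternative, some nonempty sum of members of $A$ is zero. Any vector in that sum is invertible in $M$ and has infinite order, so Theorem~\ref{thm2} applies.
\end{proof}

We claim no useful complexity bound, and we leave two cases open. The first concerns submonoids of groups that have no nontrivial units but admit no grading: there the two computations have no common clock. The second concerns hypotheses saying that a \emph{test} commutes with an atomic program. These lead to deterministic pushdown automata with several input tapes, so a solution would also have to extend the theorem of Harju and Karhum\"aki \cite{HK}.

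\end{document}
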